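\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator*{\Ex}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Dxor}{\mathsf{D}_{\oplus}}
\newcommand{\Dcc}{\mathsf{D}^{\mathrm{cc}}}

\title{\bf A Short Proof of the $O(4^{d}\log\|\widehat f\|_1)$ Bound on\\
Parity Decision Tree Depth in $\F_2$-Degree $d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
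\maketitle

\begin{abstract}
Suppose that $f\colon\F_2^n\to\{-1,1\}$ has $\F_2$-degree $d\ge2$. Zhang
(2026) showed that $f$ is computed by a parity decision tree of depth
\[
  \Dxor(f)\le1+\frac{2^{2d-1}-5}{3}\log_2\|\widehat f\|_1 .
\]
We give a short, self-contained proof of this bound, with the same constant,
and of its strengthening to threshold weight. The original argument uses the
method of multiplicities, a power series expansion of a Schur complement, and
descent through valuation rings. We replace these by one block-matrix identity
and one induction on the degree, whose step is to differentiate a polynomial
identity and read off its leading coefficient.
\end{abstract}

\section{Introduction}

Two players, each holding part of an input, must exchange some number of bits
to evaluate a function of the whole. A central question of communication
complexity is whether this number is governed by the rank of a matrix. This
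paper simplifies the proof of a recent positive answer for $\mathrm{XOR}$
functions of low degree.

\subsection{\texorpdfstring{$\mathrm{XOR}$}{XOR} functions and the log-rank conjecture}

The deterministic communication complexity $\Dcc(F)$ of a sign matrix $F$ is at
least the logarithm of its real rank~\cite{MS82}. Lov\'asz and Saks~\cite{LS88}
conjectured that it is at most polynomial in this logarithm. For an
\emph{$\mathrm{XOR}$ function} $F(x,y)=f(x\oplus y)$, the rank is the number
$s(f)$ of nonzero Fourier coefficients of $f$~\cite{BC99}.

The natural protocols for such an $F$ come from \emph{parity decision trees},
which learn $f(x)$ by adaptively querying $\F_2$-linear forms in $x$. Let
$\Dxor(f)$ be the least depth of such a tree. Each query can be answered with
two bits of communication, so $\Dcc(F)\le2\Dxor(f)$. Hatami, Hosseini and
Lovett~\cite{HHL18} bounded $\Dxor(f)$ by a polynomial in $\Dcc(F)$. For
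$\mathrm{XOR}$ functions the conjecture therefore takes the following form.

\begin{conjecture}[\cite{MO09,ZS10,TWXZ13}]\label{conj}
Every $f\colon\F_2^n\to\{-1,1\}$ satisfies
$\Dxor(f)\le\mathrm{polylog}(s(f))$.
\end{conjecture}

\subsection{Bounds in terms of the degree}

Write $f=(-1)^p$, where $p$ is a multilinear polynomial over $\F_2$, and put
$d=\deg p$. For $d\ge3$, Tsang, Wong, Xie and Zhang~\cite{TWXZ13} proved
$\Dxor(f)=O(2^{d^2/2}\log^{d-2}\|\widehat f\|_1)$, which settles
Conjecture~\ref{conj} when $d$ is constant. Zhang~\cite{Zha26} then lowered the
power of the logarithm to one and the factor in front of it to $O(4^d)$. We
know of no other proof of his theorem.

\subsection{Our result}

Our contribution is a simpler proof of Zhang's bounds. The statements in this
subsection are all his.

\begin{theorem}[Main theorem~\cite{Zha26}]\label{thm:main}
If $f=(-1)^p$ and $\deg p=d\ge2$, then
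\[
  \Dxor(f)\;\le\;1+\frac{2^{2d-1}-5}{3}\log_2\|\widehat f\|_1
  \;\le\;1+\frac{2^{2d-1}-5}{6}\log_2s(f).
\]
\end{theorem}

\begin{corollary}
Conjecture~\ref{conj} holds for functions of $\F_2$-degree $O(\log\log s(f))$.
\end{corollary}

Call $g\colon\F_2^n\to\R$ a \emph{witness} for $f$ if $f(x)g(x)\ge1$ for all
$x$. The \emph{threshold weight} $W(f)$ is the least value of
$\|\widehat g\|_1$ over all witnesses. Since $f$ is a witness for itself, the
next statement is stronger than Theorem~\ref{thm:main}, and it is the one we
prove.

\begin{theorem}[\cite{Zha26}]\label{thm:weight}
If $f=(-1)^p$ and $\deg p\le d$, where $d\ge2$, then
\[
  \Dxor(f)\;\le\;1+\frac{2^{2d-1}-5}{3}\log_2W(f).
\]
\end{theorem}

\subsection{Techniques}

As in~\cite{TWXZ13,Zha26}, the tree lowers the degree one level at a time. To
do so it needs a subspace of small codimension on which the symmetric
$d$-linear form $T=\Delta^dp$ vanishes. Let $M(T)$ be the largest rank of a
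bilinear form obtained from $T$ by fixing $d-2$ arguments at binary vectors.

Zhang fixes all $d-2$ arguments at vectors of indeterminates and studies the
radical of the resulting form. He bounds its codimension by the method of
multiplicities~\cite{DKSS13,MZ26}. He shows that $T$ vanishes on it by
perturbing the arguments, expanding a Schur complement as a power series, and
running two interleaved inductions on the coefficients. He then brings it down
to $\F_2$ one variable at a time, using minors of least valuation. We keep his
idea of using indeterminates, but need none of these three arguments.

\paragraph{Step 1: binary contractions (Subsection~\ref{sec:step1}).}
We have $M(T)\le2^{d-1}\log_2W(f)$. This short step is taken from~\cite{Zha26}
and is reproved here.

\paragraph{Step 2: one generic vector (Subsection~\ref{sec:step2}).}
The rank of a matrix of linear forms is at most twice its average rank at binary
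points. The inequality is due to Moshkovitz and Zhu~\cite{MZ26}, whose proof
uses multiplicities. We derive it from the subadditivity of rank, by pairing
the points $a$ and $a+e_1$. A pairing of this kind appears in work of Haramaty
and Shpilka~\cite{HS10} (see also Lampert~\cite{Lam25}), who remove rows and
columns together and lose a factor of four. Treating rows and columns
separately gives the factor two that we need. The underlying rank inequality is
a classical bound for a sum of two matrices~\cite{Mar64,MS74}.

\paragraph{Step 3: induction on the degree (Subsection~\ref{sec:step3}).}
We fix just \emph{one} argument of $T$ at a vector $t$ of indeterminates. This
gives a form of degree $d-1$ over a larger field, and by Step~2 it at most
doubles $M$. Induction supplies a subspace on which the new form vanishes, even
when one of its arguments is arbitrary. Differentiating that identity removes
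$t$, and taking leading coefficients returns us to the original field. The
result is a subspace of codimension at most $2^{d-2}M(T)$. Both operations are
familiar. The differentiation resembles the classical proof that general fibres
of a Gauss map are linear~\cite{GH79}, and for $d=3$ it recovers an observation
of Flanders~\cite{Fla62}. Cohen and Moshkovitz~\cite{CM23} use derivatives in
a related way to bound partition rank. Passing to leading coefficients is the
usual degeneration of Gr\"obner theory~\cite[Ch.~15]{Eis95}.

\subsection{Organisation}

Section~\ref{sec:prelim} proves the standard facts we need.
Section~\ref{sec:proof} carries out the three steps and deduces
Theorems~\ref{thm:main} and~\ref{thm:weight}. Neither section relies on any
cited result.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebraic notation}

Throughout, $\F$ is a field of characteristic two, so that
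$\F_2^n\subseteq\F^n$, and $e_1,\dots,e_n$ is the standard basis. We write
$t=(t_1,\dots,t_n)$ for a vector of indeterminates over $\F$, and $\F[t]$ and
$\F(t)$ for the polynomial ring and its field of fractions. A multilinear form
on $\F^n$ extends to $\F(t)^n$ with the same coefficients. The \emph{radical} of
a symmetric bilinear form $\beta$ is $\{u:\beta(u,-)=0\}$, and its codimension
is $\rank\beta$.

\subsection{Fourier analysis and threshold weight}

For $g\colon\F_2^n\to\R$ put $\chi_\xi(x)=(-1)^{\xi\cdot x}$,
$\widehat g(\xi)=\Ex_x[g(x)\chi_\xi(x)]$ and
$\|\widehat g\|_1=\sum_\xi|\widehat g(\xi)|$. Then
$g=\sum_\xi\widehat g(\xi)\chi_\xi$.

\begin{lemma}\label{lem:weight}
Let $f,f'\colon\F_2^n\to\{-1,1\}$, and let $\phi\colon\F_2^m\to\F_2^n$ be
affine. Then
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $1\le W(f)\le\|\widehat f\|_1\le\sqrt{s(f)}$;
\item $W(f\circ\phi)\le W(f)$ and $W(ff')\le W(f)W(f')$.
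\end{enumerate}
\end{lemma}

\begin{proof}
(a) Any witness $g$ has $1\le|g(0)|\le\|\widehat g\|_1$, and $f$ itself is a
witness. The last inequality is Cauchy--Schwarz with
$\sum_\xi\widehat f(\xi)^2=1$.

(b) If $g,g'$ are witnesses for $f,f'$, then $g\circ\phi$ and $gg'$ are
witnesses for $f\circ\phi$ and $ff'$. Each $\chi_\xi\circ\phi$ and each
$\chi_\xi\chi_\eta$ is a character up to sign. The triangle inequality therefore
gives $\|\widehat{g\circ\phi}\|_1\le\|\widehat g\|_1$ and
$\|\widehat{gg'}\|_1\le\|\widehat g\|_1\|\widehat{g'}\|_1$.
\end{proof}

\subsection{Finite differences}

For $p\colon\F_2^n\to\F_2$ put $\Delta_hp(x)=p(x+h)+p(x)$. These operators
commute, lower the degree, and satisfy $\Delta_h\Delta_h=0$. If $\deg p\le d$,
then
\[
  (\Delta^dp)(h_1,\dots,h_d):=\Delta_{h_1}\cdots\Delta_{h_d}p(x)
\]
does not depend on $x$ and is symmetric in $h_1,\dots,h_d$. It is also
multilinear, as one sees by applying
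$\Delta_{h+h'}q(x)=\Delta_hq(x+h')+\Delta_{h'}q(x)$ to
$q=\Delta_{h_2}\cdots\Delta_{h_d}p$. We say that a form \emph{vanishes on} a
subspace $U$ if it is zero whenever all its arguments lie in $U$.

\subsection{Quadratic functions}

\begin{lemma}\label{lem:quadratic}
Let $\deg q\le2$, and let $r$ be the rank of $\beta=\Delta^2q$. Then
\begin{enumerate}[label=(\alph*),itemsep=1pt]
\item $r\le2\log_2W((-1)^q)$;
\item $\beta$ vanishes on a subspace of codimension $r/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Put $f=(-1)^q$. Since $\Delta_uq(x)=\Delta_uq(0)+\beta(u,x)$,
\[
  \widehat f(\xi)^2=\Ex_u\Bigl[\chi_\xi(u)\Ex_x(-1)^{\Delta_uq(x)}\Bigr]
  \le\Pr_u[\beta(u,-)=0]=2^{-r}.
\]
Hence every witness $g$ satisfies
$1\le\Ex[fg]=\sum_\xi\widehat f(\xi)\widehat g(\xi)\le2^{-r/2}\|\widehat g\|_1$.

(b) Take a maximal subspace $U$ on which $\beta$ vanishes. As $\beta(v,v)=0$
for all $v$, maximality gives $U=\{v:\beta(U,v)=0\}$. In particular $U$ contains
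the radical, so the linear forms $\beta(u,-)$ with $u\in U$ make up a space of
dimension $\dim U-(n-r)=r-\codim U$. These forms cut out $U$, so
$\codim U=r-\codim U$.
\end{proof}

\section{Degree reduction and the main theorem}\label{sec:proof}

\subsection{The reduction scheme}

\begin{lemma}[Degree reduction~\cite{TWXZ13}]\label{lem:reduce}
Let $f=(-1)^p$ with $\deg p\le d$, and suppose that $\Delta^dp$ vanishes on a
subspace $U\le\F_2^n$. Then there is a function $f'=(-1)^{p'}$ with
\[
  \deg p'\le d-1,\qquad W(f')\le W(f),\qquad
  \Dxor(f)\le\codim U+\Dxor(f').
\]
\end{lemma}

\begin{proof}
Fix a basis $u_1,\dots,u_m$ of $U$, and for each coset $a+U$ put
$p_a(z)=p(a+\sum_iz_iu_i)$. This polynomial has degree at most $d$, and the
coefficient of $z_{i_1}\cdots z_{i_d}$ in it is
\[
  \Delta_{e_{i_1}}\cdots\Delta_{e_{i_d}}p_a
  =(\Delta^dp)(u_{i_1},\dots,u_{i_d})=0.
\]
So $\deg p_a\le d-1$, and $W((-1)^{p_a})\le W(f)$ by Lemma~\ref{lem:weight}(b).
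With $\codim U$ parity queries we learn which coset contains the input $x$. On
that coset, any parity of $z$ is a parity of $x$ plus a known constant, so we
can continue with an optimal tree for $(-1)^{p_a}$. Take $p'$ to be the $p_a$
for which this tree is deepest.
\end{proof}

It remains to find a large subspace $U$. We bound its codimension in terms of
the following quantity.

\begin{definition}
For a symmetric $d$-linear form $T$ on $\F^n$, with $d\ge2$, let
\[
  M(T)=\max_{h_1,\dots,h_{d-2}\in\F_2^n}\rank_{\F}T(h_1,\dots,h_{d-2},-,-).
\]
The vectors $h_i$ are binary whatever the field $\F$ is.
\end{definition}

\subsection{Step 1: binary contractions have small rank}\label{sec:step1}

\begin{lemma}[Step 1]\label{lem:step1}
If $f=(-1)^p$ and $\deg p\le d$, where $d\ge2$, then
$M(\Delta^dp)\le2^{d-1}\log_2W(f)$.
\end{lemma}

\begin{proof}
Given $h_1,\dots,h_{d-2}$, let $q=\Delta_{h_1}\cdots\Delta_{h_{d-2}}p$. Then
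$\deg q\le2$ and $\Delta^2q=(\Delta^dp)(h_1,\dots,h_{d-2},-,-)$. The function
$(-1)^q$ is a product of $2^{d-2}$ translates of $f$, so
$W((-1)^q)\le W(f)^{2^{d-2}}$ by Lemma~\ref{lem:weight}(b). Now apply
Lemma~\ref{lem:quadratic}(a).
\end{proof}

\subsection{Step 2: a generic vector at most doubles the rank}\label{sec:step2}

\begin{lemma}[Step 2]\label{lem:step2}
Let $N(t)=t_1N_1+\dots+t_nN_n$, where the $N_i$ are matrices over $\F$ of a
common, possibly rectangular, shape. Then
\[
  \rank_{\F(t)}N(t)\;\le\;2\Ex_{a\in\F_2^n}\rank_{\F}N(a).
\]
\end{lemma}

\begin{proof}
We induct on the number of rows plus columns. The claim is trivial if every
$N_i$ is zero or empty, so suppose that $N_1$, say, has rank $r\ge1$.
Multiplying $N$ on both sides by invertible matrices over $\F$, we may assume
$N_1=\left(\begin{smallmatrix}I_r&0\\0&0\end{smallmatrix}\right)$. Let $N'$ be
$N$ without its first $r$ columns, and let $N''$ be $N$ without its first $r$
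rows. For $a\in\F_2^n$ we have $N(a)+N(a+e_1)=N_1$, and so
\[
  \begin{pmatrix}N(a)&N(a)\\N(a)&N(a)\end{pmatrix}
  +\begin{pmatrix}0&0\\0&N(a+e_1)\end{pmatrix}
  =\begin{pmatrix}N(a)&N(a)\\N(a)&N_1\end{pmatrix}
  =\begin{pmatrix}N(a)&*&N'(a)\\ {*}&I_r&0\\N''(a)&0&0\end{pmatrix}.
\]
The last matrix is block triangular once its block columns are reversed. Hence
\[
  \rank N(a)+\rank N(a+e_1)\;\ge\;r+\rank N'(a)+\rank N''(a).
\]
Average over $a$ and apply the induction hypothesis to $N'$ and $N''$:
\[
  2\Ex_a\rank N(a)\;\ge\;r+\tfrac12\rank N'(t)+\tfrac12\rank N''(t)
  \;\ge\;\rank N(t).
\]
The last inequality holds because deleting $r$ rows, or $r$ columns, lowers the
rank by at most $r$.
\end{proof}

\subsection{Step 3: a vanishing subspace by induction on the degree}\label{sec:step3}

For $\F=\F_2$, the next statement is what Steps 2--4 of~\cite{Zha26} prove
together. Stating it for every $\F$ allows a direct induction.

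\begin{theorem}[Step 3]\label{thm:step3}
Let $T$ be a symmetric $d$-linear form on $\F^n$, with $d\ge2$. There is a
subspace $U\le\F^n$ such that
\[
  \codim U\le2^{d-2}M(T)\qquad\text{and}\qquad T(\F^n,U,\dots,U)=0.
\]
\end{theorem}

\begin{proof}
We induct on $d$, for all fields of characteristic two at once. If $d=2$, take
the radical of $T$.

Let $d\ge3$, put $K=\F(t)$, and consider the symmetric $(d-1)$-linear form
$S=T(t,-,\dots,-)$ on $K^n$. For binary $h_1,\dots,h_{d-3}$,
Lemma~\ref{lem:step2} applies to the matrix $N(t)$ of
$T(t,h_1,\dots,h_{d-3},-,-)$, and $\rank N(a)\le M(T)$ for every binary $a$.
Thus $M(S)\le2M(T)$. The induction hypothesis for $S$ gives a $K$-subspace
$Y\le K^n$ of codimension at most $2^{d-2}M(T)$ such that
\begin{equation}\label{eq:ih}
  T(t,v,y_1,\dots,y_{d-2})=0
  \qquad\text{for all }v\in K^n\text{ and }y_1,\dots,y_{d-2}\in Y.
\end{equation}

\paragraph{Differentiation.}
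Let $y_1,\dots,y_{d-1}\in Y$ have polynomial entries. By~\eqref{eq:ih},
$T(t,y_1,\dots,y_{d-1})$ is the zero polynomial. The coefficients of $T$ do not
involve $t$, so applying $\partial_i=\partial/\partial t_i$ gives
\[
  0=T(e_i,y_1,\dots,y_{d-1})
  +\sum_{j=1}^{d-1}T(t,y_1,\dots,\partial_iy_j,\dots,y_{d-1}).
\]
By symmetry, each term of the sum is an instance of~\eqref{eq:ih} with
$v=\partial_iy_j$. Therefore
\begin{equation}\label{eq:free}
  T(e_i,y_1,\dots,y_{d-1})=0\qquad(1\le i\le n).
\end{equation}

\paragraph{Leading coefficients.}
Order the monomials in $t$ lexicographically. A nonzero $y\in\F[t]^n$ is a sum
of monomials with coefficients in $\F^n$. Let $\bar y\ne0$ be the coefficient of
the largest monomial that occurs, and define
\[
  U=\operatorname{span}_{\F}\{\bar y:\ 0\ne y\in Y\cap\F[t]^n\}.
\]
The order respects multiplication. So for nonzero $y_1,\dots,y_{d-1}$, the
product of their largest monomials has coefficient
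$T(e_i,\bar y_1,\dots,\bar y_{d-1})$ in~\eqref{eq:free}. This coefficient must
be zero, and multilinearity gives $T(\F^n,U,\dots,U)=0$.

Finally, let $C$ be a complement of $U$ in $\F^n$. If $\dim C>\codim Y$, then
the $K$-span of $C$ contains a nonzero $y\in Y$. After clearing denominators,
$y$ is a combination of vectors of $C$ with polynomial coefficients. Then
$\bar y$ is a nonzero vector of $C\cap U$, which is impossible. Hence
$\codim U=\dim C\le\codim Y\le2^{d-2}M(T)$.
\end{proof}

\begin{remark}
The tree only needs $T$ to vanish on $U$. The unrestricted argument is there
for the sake of the induction, since $\partial_iy_j$ need not lie in $Y$.
\end{remark}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:weight}]
Put $\gamma_d=(2^{2d-1}-5)/3$, so that $\gamma_2=1$ and
$\gamma_d=\gamma_{d-1}+2^{2d-3}$. We show by induction on $d\ge2$ that
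$\Dxor(f)\le1+\gamma_d\log_2W(f)$ whenever $f=(-1)^p$ and $\deg p\le d$.

For $d=2$, Lemma~\ref{lem:quadratic} shows that $\Delta^2p$ vanishes on a
subspace of codimension at most $\log_2W(f)$. The polynomial $p'$ given by
Lemma~\ref{lem:reduce} is affine, so one query determines it. Thus
$\Dxor(f)\le1+\log_2W(f)$.

For $d\ge3$, Theorem~\ref{thm:step3} with $\F=\F_2$ and Lemma~\ref{lem:step1}
show that $\Delta^dp$ vanishes on a subspace of codimension at most
\[
  2^{d-2}M(\Delta^dp)\le2^{2d-3}\log_2W(f).
\]
By Lemma~\ref{lem:reduce} and the induction hypothesis,
\[
  \Dxor(f)\le2^{2d-3}\log_2W(f)+1+\gamma_{d-1}\log_2W(f')
  \le1+\gamma_d\log_2W(f).
\]
This is Theorem~\ref{thm:weight}, and Theorem~\ref{thm:main} follows from
Lemma~\ref{lem:weight}(a).
\end{proof}

\section{Concluding remarks}

The proof accounts for the factor $4^d$ one degree at a time. Each degree costs
a factor of two when a finite difference squares the threshold weight, and
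another when a binary vector is replaced by a generic one. Zhang~\cite{Zha26}
asks whether $O(2^d\log_2s(f))$ queries suffice. Our argument does not answer
this question.

The proof of Lemma~\ref{lem:step2} uses little about $\rank_{\F(t)}$: it is zero
for the zero matrix, is unchanged by invertible row and column operations over
$\F$, and drops by at most one when a row or column is deleted. The same bound
therefore holds for the least number of rows and columns that cover the nonzero
entries of $N$ after such operations, which is the noncommutative rank of
$N$~\cite{FR04}.

\section*{AI methodology}

The arguments and text of this paper were produced by an AI system, starting
from~\cite{Zha26}. They have not been refereed or formally verified.

\end{document}
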